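\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}

\title[The spectrum of composition operators]{One order at a time: the spectrum of composition operators on $\Hol(\D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha\in\D$ be a fixed point of a holomorphic self-map $\varphi$ of the unit disc, with $|\varphi'(\alpha)|<1$. Arendt, C\'elari\`es and Chalendar proved that the composition operator $C_\varphi$ on $\Hol(\D)$ has spectrum $\{0\}\cup\{\varphi'(\alpha)^n:n\geq 0\}$ and essential spectrum $\{0\}$. We give a short proof in which the resolvent is a single telescoping series, convergent on the whole disc by the Schwarz lemma and the ratio test. It needs neither Koenigs' theorem nor the continuation of local solutions, and it includes the case $\varphi'(\alpha)=0$. Koenigs' theorem and the formulae for the spectral projections follow as consequences.
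\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be the open unit disc and $\Hol(\D)$ the Fr\'echet space of all holomorphic functions on $\D$, with the seminorms
\[\|f\|_r=\max_{|z|\leq r}|f(z)|,\qquad 0<r<1.\]
A holomorphic map $\varphi:\D\to\D$ acts on this space through the continuous operator $C_\varphi f=f\circ\varphi$. In the whole paper $\varphi$ has a fixed point $\alpha\in\D$ with $|\varphi'(\alpha)|<1$; equivalently, $\varphi$ fixes $\alpha$ and is not an automorphism. We write $\N_0=\{0,1,2,\ldots\}$ and
\[\lambda_0=1,\qquad \lambda_n=\varphi'(\alpha)^n\quad(n\geq 1).\]

By a theorem of Koenigs \cite{Koenigs} from 1884, the non-zero eigenvalues of $C_\varphi$ are the non-zero numbers $\lambda_n$, and their eigenspaces have dimension one. To find the \emph{spectrum}
\[\sigma(C_\varphi)=\{\lambda\in\C:\lambda\Id-C_\varphi\mbox{ is not bijective}\}\]
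one must also solve the inhomogeneous Schr\"oder equation
\begin{equation}\label{eq:schroeder}
\lambda f-f\circ\varphi=g.
\end{equation}
This was done by Arendt, C\'elari\`es and Chalendar \cite{ACC}, whose terminology we adopt. We write $\rg T$ for the range of an operator $T$.

\begin{defn}\label{def:riesz}
Let $T$ be a continuous operator on a Fr\'echet space $Y$. An isolated point $\lambda$ of $\sigma(T)$ is a \emph{Riesz point} if $Y=Y_1\oplus Y_2$ with closed invariant subspaces such that $\dim Y_1<\infty$, $\sigma(T_{|Y_1})=\{\lambda\}$ and $\lambda\Id-T$ is bijective on $Y_2$. Its \emph{spectral projection} is the projection with range $Y_1$ and kernel $Y_2$. The remaining points of $\sigma(T)$ form the \emph{essential spectrum} $\sigma_e(T)$.
\end{defn}

The spaces $Y_1$ and $Y_2$ are unique, being the kernel and the range of all high powers of $\lambda\Id-T$. Our purpose is to give a simpler proof of the main result of \cite{ACC} (see Theorems 4.1, 4.6 and 4.10 there).

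\begin{thm}[Arendt--C\'elari\`es--Chalendar]\label{th:main}
Let $\varphi:\D\to\D$ be holomorphic, $\varphi(\alpha)=\alpha\in\D$ and $0\leq|\varphi'(\alpha)|<1$. Then:
\begin{itemize}
\item[(a)] $\sigma(C_\varphi)=\{0\}\cup\{\lambda_n:n\in\N_0\}$;
\item[(b)] each $\lambda_n\neq0$ is a Riesz point whose spectral projection $P_n$ has rank one, and $\sigma_e(C_\varphi)=\{0\}$.
\end{itemize}
\end{thm}

The proof in \cite{ACC} starts from Koenigs' theorem. It constructs the $P_n$ by induction and uses Fa\`a di Bruno's formula to show that they commute with $C_\varphi$. With these projections, finitely many eigenfunctions are split off from $g$. For the remainder, (\ref{eq:schroeder}) is solved near $\alpha$ by a Neumann series, and a continuation lemma carries the solution to $\D$. The case $\varphi'(\alpha)=0$ has its own proof. The result was extended to weighted composition operators in \cite{ABCC1}. An earlier analogue for real analytic functions, due to Bonet and Doma\'nski \cite[Theorem 3.4]{BD}, is also proved in stages: a description of the eigenvalues, the local existence theorem of Smajdor \cite{Sm}, and continuation. Neumann series are used by Gamelin \cite{Ga} to prove Koenigs' theorem, and by Chalendar and Oger \cite[Lemma 4.1]{CO} to solve (\ref{eq:schroeder}) directly on $\D$ when $\lambda=1$ and $g(\alpha)=0$.

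We replace these stages by one iteration. If $g$ vanishes to order $n$ at $\alpha$, we take $g/(\lambda-\lambda_n)$ as an approximate solution of (\ref{eq:schroeder}), where the Neumann series would take $g/\lambda$. The error then vanishes to order at least $n+1$, and we repeat. Because the order grows, the $n$-th step multiplies the size of the error by $O(q^n)$, where $q<1$ depends on the compact set considered. So the process converges on all of $\D$, however small $\lambda\neq 0$ is and however close $q$ is to $1$. Since each step is a polynomial in $C_\varphi$, it gives uniqueness together with existence.

The ingredients are classical. The triangular action of $C_\varphi$ on Taylor coefficients, and its smallness on functions with a zero of high order, are standard tools on Banach spaces; see \cite{CS,Kam} and \cite[Chapter 7]{CM}. The observation that a monomial is missing from the range of $\lambda_n\Id-C_\varphi$ is also known; compare \cite[Lemma 2.5]{ABCC2}. Finding an eigenfunction by solving a resolvent equation is the method of \cite{Ga}. Our series is Newton's interpolation series for $x\mapsto(\lambda-x)^{-1}$ with nodes $\lambda_n$, evaluated at $C_\varphi$, and related expansions occur in the fractional iteration of formal power series, see \cite{Be}. The contribution of this note is to use that series as the resolvent on $\Hol(\D)$, which we have not seen done elsewhere. None of the cited results is used in the proofs.

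Part (a) of Theorem~\ref{th:main} is proved in Section~\ref{sec:2} and part (b) in Section~\ref{sec:3}. In Section~\ref{sec:4} we read off Koenigs' theorem and the formulae of \cite{ACC} for the $P_n$.

\section{The spectrum of $C_\varphi$ on $\Hol(\D)$}\label{sec:2}

In this section and the next we assume that $\alpha=0$. This is no restriction. Indeed, let $\psi(z)=\frac{\alpha-z}{1-\overline{\alpha}z}$, so that $\psi=\psi^{-1}$. Then $\psi\circ\varphi\circ\psi$ fixes $0$, has derivative $\varphi'(\alpha)$ there, and induces the operator $C_\psi C_\varphi C_\psi^{-1}$.

By the \emph{order} $\ord f$ of $f\in\Hol(\D)$ we mean its order of vanishing at the fixed point, with $\ord 0=\infty$. The spaces
\[H_n=\{f\in\Hol(\D):\ord f\geq n\},\qquad n\in\N_0,\]
are closed and invariant under $C_\varphi$, and $H_0=\Hol(\D)$. Since $\varphi(z)=\lambda_1z+O(z^2)$, we have for all $c,\lambda\in\C$ and $n\in\N_0$
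\begin{equation}\label{eq:lead}
f=cz^n+O(z^{n+1})\ \Longrightarrow\ \lambda f-f\circ\varphi=(\lambda-\lambda_n)cz^n+O(z^{n+1}).
\end{equation}
The following lemma contains the only estimate that we need.

\begin{lem}\label{lem:key}
Let $m\in\N_0$ and $\lambda\in\C\setminus\{0\}$ be such that $\lambda\neq\lambda_n$ for all $n\geq m$. Then $\lambda\Id-C_\varphi:H_m\to H_m$ is bijective.
\end{lem}

\begin{proof}
Since $\lambda_n\to0$, we have $\delta:=\inf_{n\geq m}|\lambda-\lambda_n|>0$. For $g\in H_m$ put
\begin{equation}\label{eq:iter}
g_m=g,\qquad g_{n+1}=\frac{g_n\circ\varphi-\lambda_ng_n}{\lambda-\lambda_n}\quad(n\geq m).
\end{equation}
By (\ref{eq:lead}) and induction, $g_n\in H_n$.

Let $0<r<1$. By the Schwarz lemma $|\varphi(z)/z|<1$ on $\D$, so there is $q\in(0,1)$ with $|\varphi(z)|\leq q|z|$ for $|z|\leq r$. In particular $|\lambda_n|\leq q^n$. The maximum principle, applied to $g_n(w)/w^n$, gives $|g_n(w)|\leq(|w|/r)^n\|g_n\|_r$ for $|w|\leq r$. Hence $\|g_n\circ\varphi\|_r\leq q^n\|g_n\|_r$, and
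\begin{equation}\label{eq:ratio}
\|g_{n+1}\|_r\leq\frac{2q^n}{\delta}\,\|g_n\|_r.
\end{equation}
As $2q^n/\delta\to0$, it follows that $\sum_n\|g_n\|_r<\infty$. This holds for every $r$, so
\[Rg:=\sum_{n=m}^\infty\frac{g_n}{\lambda-\lambda_n}\]
converges in $H_m$. By (\ref{eq:iter}) we have $(\lambda\Id-C_\varphi)g_n=(\lambda-\lambda_n)(g_n-g_{n+1})$, and therefore
\[(\lambda\Id-C_\varphi)Rg=\sum_{n=m}^\infty(g_n-g_{n+1})=g.\]
Each map $g\mapsto g_n$ is a polynomial in $C_\varphi$. Thus $R$ commutes with $C_\varphi$, and $R(\lambda\Id-C_\varphi)g=g$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (a)]
Lemma~\ref{lem:key} with $m=0$ shows that $\sigma(C_\varphi)\subset\{0\}\cup\{\lambda_n:n\in\N_0\}$.

Conversely, let $\lambda_m\neq0$ and $A=\lambda_m\Id-C_\varphi$. Then $\lambda_n\neq\lambda_m$ for all $n\neq m$, so (\ref{eq:lead}) gives
\begin{equation}\label{eq:order}
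\ord Af=\ord f\ \mbox{ if }\ord f\neq m,\qquad \ord Af>m\ \mbox{ if }\ord f=m.
\end{equation}
Hence $\rg A$ contains no function of order $m$, and $\lambda_m\in\sigma(C_\varphi)$.

Finally, suppose that $C_\varphi$ is surjective. Then $f(\varphi(z))=z$ for some $f\in\Hol(\D)$, so $\varphi$ is injective. Not being an automorphism, it omits a point $w\in\D$. Choose $h\in\Hol(\D)$ with $h\circ\varphi=1/(\varphi-w)$. Then $(z-w)h(z)=1$ on the open set $\varphi(\D)$, hence on $\D$, which is absurd at $z=w$. Thus $0\in\sigma(C_\varphi)$.
\end{proof}

\section{The essential spectrum of $C_\varphi$}\label{sec:3}

Part (b) follows from the same lemma by linear algebra. We write $e_n(z)=z^n$.

\begin{prop}\label{prop:split}
Let $\lambda_m\neq0$ and $A=\lambda_m\Id-C_\varphi$. Then $\ker A=\C u$ for a function $u$ of order $m$, the space $\rg A$ is closed and contains $H_{m+1}$,
\begin{equation}\label{eq:split}
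\Hol(\D)=\C u\oplus\rg A,
\end{equation}
and $A:\rg A\to\rg A$ is bijective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, $AH_{m+1}=H_{m+1}$. So $\rg A$ contains the closed subspace $H_{m+1}$ of finite codimension, and is therefore closed. Since $Ae_m\in H_{m+1}$, there is $h\in H_{m+1}$ with $Ah=Ae_m$. Then $u:=e_m-h$ has order $m$ and $Au=0$.

By (\ref{eq:order}) the functions $Ae_0,\ldots,Ae_{m-1},u$ have orders $0,\ldots,m$. Together with $H_{m+1}$ they span $\Hol(\D)$, so $\Hol(\D)=\C u+\rg A$. Applying $A$ we get $A(\rg A)=\rg A$. Again by (\ref{eq:order}), every non-zero function in $\ker A$ has order $m$, while no function in $\rg A$ does. Hence $\ker A\cap\rg A=\{0\}$. Consequently the sum is direct, $\ker A=\C u$, and $A$ is injective on $\rg A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (b)]
By part (a), each $\lambda_m\neq0$ is isolated in $\sigma(C_\varphi)$. Both summands in (\ref{eq:split}) are invariant under $C_\varphi$. So Proposition~\ref{prop:split} shows that $\lambda_m$ is a Riesz point whose spectral projection has rank one.

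If $0$ were a Riesz point, $\ker C_\varphi$ would be a non-zero subspace of the finite-dimensional space $Y_1$ of Definition~\ref{def:riesz}. But $\ker C_\varphi=\{0\}$ if $\varphi$ is not constant, and $\ker C_\varphi=H_1$ if $\varphi$ is constant. Hence $\sigma_e(C_\varphi)=\{0\}$.
\end{proof}

\section{Formulae for the spectral projections and the resolvent}\label{sec:4}

The proof of Theorem~\ref{th:main} is complete, and we now collect the formulae that it provides. The fixed point $\alpha$ is again arbitrary, and the order and the spaces $H_n$ refer to $\alpha$. Since $C_\psi$ turns the order at $\alpha$ into the order at $0$, Proposition~\ref{prop:split} remains valid.

Assume that $\varphi'(\alpha)\neq0$. Then for every $n\in\N_0$
\begin{equation}\label{eq:Pn}
\rg P_n=\ker(\lambda_n\Id-C_\varphi),\qquad \ker P_n=\rg(\lambda_n\Id-C_\varphi)\supset H_{n+1},
\end{equation}
and $\rg P_n$ is spanned by a function of order $n$. In particular there is exactly one $\kappa\in\Hol(\D)$ with $\kappa\circ\varphi=\lambda_1\kappa$ and $\kappa'(\alpha)=1$. As $\kappa^n\circ\varphi=\lambda_n\kappa^n$, the eigenspace of $\lambda_n$ is $\C\kappa^n$. This is Koenigs' theorem. The next result identifies the $P_n$ with the projections constructed in \cite[Theorem 3.2]{ACC}.

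\begin{cor}\label{cor:proj}
Assume that $\varphi'(\alpha)\neq0$, and let $n\in\N_0$.
\begin{itemize}
\item[(a)] One has $P_nC_\varphi=C_\varphi P_n=\lambda_nP_n$, and $P_nP_k=0$ for $k\neq n$.
\item[(b)] For $f\in\Hol(\D)$, the function $f_n:=f-\sum_{k<n}P_kf$ belongs to $H_n$, and
\[P_nf=\frac{f_n^{(n)}(\alpha)}{n!}\,\kappa^n.\]
The coefficient of $\kappa^n$ is a linear combination of $f(\alpha),\ldots,f^{(n)}(\alpha)$ with coefficients independent of $f$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The first identities follow from (\ref{eq:Pn}). They give $\lambda_nP_nP_k=P_nC_\varphi P_k=\lambda_kP_nP_k$, so $P_nP_k=0$ for $k\neq n$.

(b) Clearly $f_0\in H_0$. Suppose that $f_n\in H_n$ and put $c=f_n^{(n)}(\alpha)/n!$. Then $f_n-c\kappa^n\in H_{n+1}\subset\ker P_n$. By (a), $P_nf=P_nf_n=c\kappa^n$, and so $f_{n+1}=f_n-c\kappa^n\in H_{n+1}$. This completes the induction. The last assertion holds because $P_n$ vanishes on $H_{n+1}$.
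\end{proof}

We finish with the resolvent. Here $\varphi'(\alpha)=0$ is allowed.

\begin{cor}\label{cor:res}
For $\lambda\notin\sigma(C_\varphi)$ and $g\in\Hol(\D)$,
\begin{equation}\label{eq:newton}
(\lambda\Id-C_\varphi)^{-1}g=\sum_{n=0}^\infty
\frac{(C_\varphi-\lambda_0\Id)\cdots(C_\varphi-\lambda_{n-1}\Id)\,g}{(\lambda-\lambda_0)\cdots(\lambda-\lambda_n)},
\end{equation}
where the numerator is $g$ for $n=0$. The series converges locally uniformly in $(\lambda,z)\in(\C\setminus\sigma(C_\varphi))\times\D$. In particular the resolvent is locally bounded and holomorphic in $\lambda$.
\end{cor}

\begin{proof}
We may assume that $\alpha=0$. The series is $Rg$ from the proof of Lemma~\ref{lem:key}, with $m=0$. If $\dist(\lambda,\sigma(C_\varphi))\geq\varepsilon>0$, then by (\ref{eq:ratio}) its $n$-th term is bounded for $|z|\leq r$ by $2^nq^{n(n-1)/2}\varepsilon^{-n-1}\|g\|_r$, where $q<1$ does not depend on $\lambda$.
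\end{proof}

The local boundedness says that the Waelbroeck spectrum of $C_\varphi$ coincides with $\sigma(C_\varphi)$, as was noted in \cite[Section 4]{ACC}.

\begin{exam}
\begin{itemize}
\item[(a)] Let $\varphi(z)=az$ with $0<|a|<1$, and $g=e_k$. The terms of (\ref{eq:newton}) with $n>k$ vanish. What remains is Newton's interpolation formula for $x\mapsto(\lambda-x)^{-1}$ with nodes $1,a,\ldots,a^k$, evaluated at $x=a^k$.
\item[(b)] Let $\varphi(z)=z^2$. For $\lambda\notin\{0,1\}$, the solution of (\ref{eq:schroeder}) is
\[f(z)=\frac{1}{\lambda-1}\left(g(z)+\sum_{n=1}^\infty\frac{g(z^{2^n})-g(z^{2^{n-1}})}{\lambda^n}\right),\qquad z\in\D.\]
\end{itemize}
\end{exam}

\end{document}
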